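\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}

\theoremstyle{definition}
\newtheorem*{conA}{Conjecture A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\X}{\mathfrak{X}}

\title{Homogeneous products of characters and commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

According to a conjecture of I. M. Isaacs \cite{isa00}, a noncyclic finite
solvable group cannot have two faithful irreducible characters whose product
is again irreducible. E. Adan-Bante, M. Loukaki and A. Moret\'o \cite{alm}
proposed a stronger statement, in which the product is only required to be
homogeneous.

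\begin{conA}
Let $\varphi$ and $\psi$ be faithful irreducible characters of a finite
solvable group $G$. If $\varphi\psi$ is a multiple of some $\chi\in\Irr(G)$,
then both factors are fully ramified over $\Z(G)$.
\end{conA}

Here $\theta\in\Irr(G)$ is fully ramified over $\Z(G)$ when
$\theta(1)^2=|G:\Z(G)|$ or, equivalently, when $\theta$ vanishes on $G-\Z(G)$.

The main theorem of \cite{alm}, their Theorem B, confirms the conjecture for
$p$-groups. The purpose of this note is to give a short proof of that theorem.
The argument applies directly to all nilpotent groups.

\begin{thmB}
Conjecture A is true whenever $G$ is nilpotent, and in particular for every
finite $p$-group.
\end{thmB}

The proof in \cite{alm} analyzes a minimal counterexample in eight steps. It
uses Clifford theory, the classification of the $p$-groups whose abelian normal
subgroups are all cyclic, a separate argument for $p=2$, and quadratic Gauss
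sums. Adan-Bante \cite[Main Lemma]{ab} reached the same conclusion when
$\varphi\psi$ has at most $p/2$ distinct irreducible constituents, by a longer
argument along the same lines.

Our proof needs only Schur's lemma and the upper central series. We take a
noncentral element $g$, as low as possible in this series, at which $\varphi$
or $\psi$ is nonzero. If $g$ has $k$ conjugates, then
$|\theta(g)/\theta(1)|^2=1/k$ for each of $\theta=\varphi,\psi,\chi$. This
quantity is multiplicative in $\theta$, so $k=1$, which is absurd.

The ingredients are not new. Lemma \ref{comm} below is a classical formula
\cite[Problem 3.12]{isa}, and the way we exclude central commutators is the
standard one from the proof of \cite[Theorem 2.31]{isa}. The closest use of
the formula that we know is due to T. Wilde \cite[Theorem B]{wil}. He derived
from it the same value $1/k$ at every element where a faithful irreducible
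character of a $p$-group of class at most $3$ is nonzero. A contradiction by
comparing absolute values also ends the proof in \cite{alm}, where the values
are found with Gauss sums. What we add is the choice of $g$, which makes the
formula give the same answer for all three characters, in any nilpotence class
and without knowing that $\chi$ is faithful.

We do not settle Conjecture A for solvable groups. The argument does, however,
give some information about an arbitrary finite group and any number of
factors. Recall that the hypercenter $\Z_\infty(G)$ is the last term of the
upper central series of $G$.

\begin{thmC}
Let $G$ be a finite group, and let $\varphi_1,\dots,\varphi_n\in\Irr(G)$ be
faithful, where $n\geq2$. If $\varphi_1\cdots\varphi_n$ is a multiple of an
irreducible character, then every $\varphi_j$ vanishes on
$\Z_\infty(G)-\Z(G)$.
\end{thmC}

\section{Proof of Theorem B}

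We write $[g,x]=g^{-1}g^x$, and we denote by $\Z_i(G)$ the terms of the upper
central series. Thus $\Z_1(G)=\Z(G)$ and $[\Z_i(G),G]\subseteq\Z_{i-1}(G)$.
The only preparation is the commutator formula, whose proof we include.

\begin{lem}\label{comm}
Let $G$ be a finite group, $\theta\in\Irr(G)$ and $g\in G$. Then
$$
\left|\frac{\theta(g)}{\theta(1)}\right|^2
=\frac{1}{|G|}\sum_{x\in G}\frac{\theta([g,x])}{\theta(1)}.
$$
In particular, if $\theta([g,x])=0$ whenever $[g,x]\neq1$, then
$|\theta(g)/\theta(1)|^2=1/|G:\C_G(g)|$.
\end{lem}

\begin{proof}
Let $\X$ be a representation affording $\theta$. The average of the matrices
$\X(g^x)$ over $x\in G$ commutes with $\X(G)$ and has trace $\theta(g)$. By
Schur's lemma,
$$
\frac{1}{|G|}\sum_{x\in G}\X(g^x)=\frac{\theta(g)}{\theta(1)}\,I.
$$
Multiply by $\X(g^{-1})$, take traces and divide by $\theta(1)$. As
$\theta(g^{-1})=\overline{\theta(g)}$, this gives the formula. The last
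assertion follows because $[g,x]=1$ exactly when $x\in\C_G(g)$.
\end{proof}

We now prove Theorem B, in the following explicit form.

\begin{teo}\label{main}
Let $G$ be a finite nilpotent group, and let $\varphi,\psi,\chi\in\Irr(G)$
satisfy $\varphi\psi=m\chi$ for a positive integer $m$. If $\varphi$ and $\psi$
are faithful, then all three characters vanish on $G-\Z(G)$ and have degree
$|G:\Z(G)|^{1/2}$.
\end{teo}

\begin{proof}
Put $Z=\Z(G)$, and suppose that $\varphi$ and $\psi$ do not both vanish on
$G-Z$. Since $G$ is nilpotent, there is a least $i\geq2$ such that one of them,
say $\varphi$, is nonzero at some $g\in\Z_i(G)-Z$. By minimality, $\varphi$ and
$\psi$ vanish on $\Z_{i-1}(G)-Z$, and hence so does $\chi$.

We claim that every commutator $c=[g,x]\neq1$ lies in $\Z_{i-1}(G)-Z$.
Certainly $c\in\Z_{i-1}(G)$. If $c$ were central, it would act as a scalar
$\epsilon$ in a representation affording $\varphi$, with $\epsilon\neq1$
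because $\varphi$ is faithful. Then
$$
\varphi(g)=\varphi(g^x)=\varphi(gc)=\epsilon\varphi(g),
$$
contrary to $\varphi(g)\neq0$. This proves the claim.

The last assertion of Lemma \ref{comm} therefore applies at $g$ to each of
$\varphi$, $\psi$ and $\chi$. Writing $k=|G:\C_G(g)|$ and using
$\varphi(1)\psi(1)=m\chi(1)$, we obtain
$$
\frac1k=\left|\frac{\chi(g)}{\chi(1)}\right|^2
=\left|\frac{\varphi(g)}{\varphi(1)}\right|^2
\left|\frac{\psi(g)}{\psi(1)}\right|^2=\frac1{k^2}.
$$
Thus $k=1$ and $g\in Z$, a contradiction.

So $\varphi$ and $\psi$ vanish on $G-Z$, and then $\chi$ does too. For each of
these characters $\theta$ we get
$|G|=\sum_{y\in G}|\theta(y)|^2=|Z|\,\theta(1)^2$, which gives the degrees.
\end{proof}

\section{Proof of Theorem C}

Nilpotency was used above only to place $g$ in some term of the upper central
series, and this is automatic for elements of the hypercenter.

\begin{proof}[Proof of Theorem C]
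Write $\varphi_1\cdots\varphi_n=m\chi$ with $\chi\in\Irr(G)$, and put
$Z=\Z(G)$. If the conclusion fails, choose $i\geq2$ least such that some
$\varphi_j$ is nonzero at an element $g\in\Z_i(G)-Z$. The second paragraph of
the proof of Theorem \ref{main}, applied to this $\varphi_j$, shows that every
commutator $[g,x]\neq1$ lies in $\Z_{i-1}(G)-Z$. On that set all of
$\varphi_1,\dots,\varphi_n$ vanish, by minimality, and so does $\chi$. With
$k=|G:\C_G(g)|$, Lemma \ref{comm} now yields
$$
\frac1k=\left|\frac{\chi(g)}{\chi(1)}\right|^2
=\prod_{l=1}^n\left|\frac{\varphi_l(g)}{\varphi_l(1)}\right|^2=\frac1{k^n}.
$$
Since $n\geq2$, this forces $k=1$, although $g$ is not central.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ab}
E. Adan-Bante, Products of characters and finite $p$-groups,
{\it J. Algebra} {\bf 277} (2004), 236--255; arXiv:math/0305035.

\bibitem{alm}
E. Adan-Bante, M. Loukaki and A. Moret\'o, Homogeneous products of characters,
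{\it J. Algebra} {\bf 274} (2004), 587--593; arXiv:math/0412382.

\bibitem{isa}
I. M. Isaacs, ``Character Theory of Finite Groups'', Dover, New York, 1994.

\bibitem{isa00}
I. M. Isaacs, Irreducible products of characters,
{\it J. Algebra} {\bf 223} (2000), 630--646.

\bibitem{wil}
T. Wilde, Supports of irreducible characters of $p$-groups,
arXiv:1307.5780 (2013).

\end{thebibliography}

\end{document}
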